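\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\cent}{Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
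\DeclareMathOperator{\id}{id}

\begin{document}

\setlist{noitemsep}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\title[Isomorphism types of purely infinite rings]{On the isomorphism types of purely infinite rings and their unit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable, regular, right self-injective ring of Type~III is determined up to isomorphism by its center, and that the center is also a complete invariant for its unit group. Separability is a countability condition which holds for the maximal right quotient ring of every countable right non-singular ring. It follows that all right non-singular prime algebras of countable dimension with no uniform right ideal and a given extended centroid have the same maximal right quotient ring, namely that of a free algebra on two generators. We also classify, up to cocycle conjugacy, the actions of arbitrary countable groups on the prime rings of this class, and we describe the outer automorphism groups of their unit groups.
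\end{abstract}

\subjclass[2020]{16D50, 16E50, 16S85, 16W22, 20H25}
\keywords{Regular ring, self-injectivity, Type III, maximal quotient ring, unit group, crossed product, cocycle conjugacy.}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the isomorphism problem for regular, right self-injective rings and their unit groups. These rings arise as the maximal right quotient rings $\Q(A)$ of right non-singular rings $A$, and each of them is a product of rings of Types~I, II and~III~\cite{GoodearlBoyle,GoodearlBook}. Schneider~\cite{Schneider} has shown that the unit groups of the purely infinite ones share a long list of properties, among them strong distortion, minimal almost periodicity and finite width for all words. This raises the question of how many such groups there are, and what tells them apart.

For prime rings of Type~I the answer is classical, since they are endomorphism rings of vector spaces. In finite Type~II there are uniqueness theorems of von Neumann and Halperin~\cite{Halperin} and of Ara and Claramunt~\cite{AraClaramunt}, which assume approximability by matrix algebras. Type~III is the case met by free algebras and by many group algebras. Goodearl and Handelman~\cite{GoodearlHandelman} studied the simple rings of this type. Hannah and O'Meara~\cite{HannahOMeara} proved that the maximal right quotient ring of a prime non-singular group algebra of a countable group is either a full linear ring or simple and directly infinite. As far as we know, it has remained undecided which of the rings of the second kind are isomorphic.

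We solve this problem under a countability assumption alone. Call a regular, right self-injective ring $R$ \emph{separable} if some countably generated module over the center $\cent(R)$ inside $R$ has non-zero intersection with every non-zero right ideal. This holds for $\Q(A)$ whenever $A$ is a right non-singular ring which is countable or of countable dimension over a field. For a commutative, regular, self-injective ring $C$, put
\[
\M_{2^{\infty}}(C) := \varinjlim \M_{2^{n}}(C), \qquad \RR_{C} := \Q(\M_{2^{\infty}}(C)),
\]
where the limit is taken along the block diagonal embeddings. The ring $\RR_{C}$ is separable, of Type~III, and has center $C$.

\begin{mainthm}[Theorem~\ref{theorem:classification}]\label{theorem:a}
Let $R$ and $S$ be separable, regular, right self-injective rings of Type~III. Then every isomorphism $\cent(R) \to \cent(S)$ extends to an isomorphism $R \to S$. In particular, $R \cong \RR_{\cent(R)}$.
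\end{mainthm}

Separable rings have no Type~II part (Proposition~\ref{proposition:homogeneity}), so this reduces their classification to Type~I. Theorem~\ref{theorem:a} resembles Connes' theorem that injective factors are hyperfinite~\cite{Connes76}, but it has no hypothesis of amenability. It applies to free group algebras just as it does to unions of matrix algebras.

\begin{mainthm}[Theorem~\ref{theorem:quotients}]\label{theorem:b}
Let $A$ be a right non-singular prime algebra of countable dimension over a field, and let $K$ be its extended centroid. If $A$ has no uniform right ideal, then $\Q(A) \cong \RR_{K} \cong \Q(K\langle x,y \rangle)$.
\end{mainthm}

For instance, over a field $K$ of characteristic zero, the group algebras of the free group of rank two, of $\mathrm{PSL}_{3}(\Z)$, of the lamplighter group and of the finitary symmetric group on $\N$ all have the maximal right quotient ring $\RR_{K}$ (Corollary~\ref{corollary:examples}).

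Our proof works equally well in the presence of a group action. If $\alpha$ is an action of a group $\Gamma$ on a ring $R$, let $D(\alpha)$ be the centralizer of $R$ in the skew group ring $R \rtimes_{\alpha} \Gamma$. This is a $\Gamma$-graded ring on which $\Gamma$ acts by conjugation.

\begin{mainthm}[Theorem~\ref{theorem:actions}]\label{theorem:c}
Let $\alpha$ and $\beta$ be actions of a countable group $\Gamma$ on separable, regular, right self-injective rings of Type~III, both fixing all central idempotents. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if there is a $\Gamma$-equivariant graded isomorphism $D(\alpha) \to D(\beta)$. In particular, for every field $K$, there is exactly one outer $K$-linear action of $\Gamma$ on $\RR_{K}$ up to cocycle conjugacy.
\end{mainthm}

The invariant $D(\alpha)$ is the algebraic form of the characteristic invariant used by Connes~\cite{Connes75}, Jones~\cite{Jones80} and Ocneanu~\cite{Ocneanu} for the hyperfinite $\mathrm{II}_{1}$ factor. There, uniqueness of outer actions holds precisely for amenable groups~\cite{Ocneanu,Jones83}. Combining the above with a theorem of Golubchik~\cite{Golubchik}, we answer the initial question for separable rings of Type~III.

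\begin{mainthm}[Theorem~\ref{theorem:units}]\label{theorem:d}
Let $R$ and $S$ be separable, regular, right self-injective rings of Type~III. Then $\GL(R) \cong \GL(S)$ if and only if $\cent(R) \cong \cent(S)$. If $K = \cent(R)$ is a field, then there is a surjective homomorphism $\Out(\GL(R)) \to \Aut(K)$ whose kernel is a simple group.
\end{mainthm}

The main tool is Proposition~\ref{proposition:independence}: elements which are linearly independent over the center map some non-zero right ideal isomorphically onto independent right ideals. It belongs to the circle of ideas around the independence lemmata of Amitsur, Martindale and Kharchenko (see~\cite{BMM}), and its role is comparable to that of local approximation in Popa's proof of Connes' theorem~\cite{Popa}. In Type~III, all non-zero principal right ideals with the same central cover are isomorphic. It therefore suffices to represent finitely many elements by scalar matrices on one small right ideal at a time. The idea that countably many such local steps can replace amenability comes from the generic dynamics of Sullivan, Weiss and Wright~\cite{SWW}.

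The paper is arranged as follows. Section~\ref{section:preliminaries} recalls the structure theory and constructs $\RR_{C}$. Section~\ref{section:crossed} introduces the crossed products in which we work; a reader interested only in Theorems~\ref{theorem:a} and~\ref{theorem:b} may take the group to be trivial. Section~\ref{section:independence} proves the independence result, which is applied to right ideals in Section~\ref{section:homogeneity} and to matrix subrings in Section~\ref{section:frames}. Section~\ref{section:isomorphism} contains the general isomorphism theorem and Theorem~\ref{theorem:a}. Theorems~\ref{theorem:b}, \ref{theorem:c} and~\ref{theorem:d} are deduced in Sections~\ref{section:quotients}, \ref{section:actions} and~\ref{section:units}. Section~\ref{section:beyond} shows that separability cannot be omitted, and proves a stable form of uniqueness for simple rings of any size.

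\section{Separability}\label{section:preliminaries}

This section fixes notation and collects the standard results that we use. Rings are unital. For idempotents $e,f$ of a ring $R$, we write $f \leq e$ if $f \in eRe$. An idempotent $e$ is \emph{abelian} if all idempotents of $eRe$ are central in $eRe$. For modules, $M \lesssim N$ means that $M$ embeds into $N$.

\begin{remark}[\cite{GoodearlBook}]\label{remark:facts}
Let $R$ be a regular, right self-injective ring.
\begin{enumerate}
\item\label{facts.1} Every finitely generated right ideal is generated by an idempotent, hence is projective and injective. If $x \in R$ and $xI = 0$ for an essential right ideal $I$, then $x = 0$.
\item\label{facts.2} The central idempotents form a complete Boolean algebra, and $R = \prod_{\lambda} z_{\lambda}R$ for every partition of unity $(z_{\lambda})$ in this algebra \cite[Propositions~9.9, 9.10]{GoodearlBook}. The least central idempotent $z$ with $xz = x$ is the \emph{central cover} of $x \in R$, and $RxR$ is essential in $zR$ \cite[Proposition~9.5]{GoodearlBook}. An idempotent is \emph{faithful} if its central cover is $1$.
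\item\label{facts.3} If $eR \lesssim fR \lesssim eR$ for idempotents $e,f$, then $eR \cong fR$ \cite[Theorem~10.14]{GoodearlBook}.
\item\label{facts.4} Suppose that $R$ has no non-zero abelian idempotent. For every idempotent $e$ and every $n \geq 1$, there is an idempotent $f \leq e$ with $eR \cong (fR)^{n}$ \cite[Proposition~10.28]{GoodearlBook}. Then $e$ and $f$ have the same central cover.
\item\label{facts.5} $R$ is the product of a ring of Type~I and a ring without non-zero abelian idempotents \cite[Theorem~10.13]{GoodearlBook}. It is of \emph{Type~III} if no non-zero corner $eRe$ is directly finite, in which case it has no non-zero abelian idempotent.
\end{enumerate}
The center of $R$ is regular \cite[Theorem~1.14]{GoodearlBook}, and it is self-injective by~\ref{facts.2} and Baer's criterion.
\end{remark}

A ring $T$ is a \emph{right quotient ring} of a subring $A$ if, for all $p,q \in T$ with $p \neq 0$, there is $a \in A$ with $pa \neq 0$ and $qa \in A$. In this case $\Q(T) = \Q(A)$.

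\begin{remark}[{\cite[\S13]{Lam}}]\label{remark:quotients}
If $A$ is right non-singular, then $\Q(A)$ is regular and right self-injective. As a right $A$-module it is non-singular and an injective hull of $A$. Central elements of $A$ are central in $\Q(A)$, and automorphisms of $A$ extend uniquely to $\Q(A)$. Conversely, if a subring $A$ of a regular, right self-injective ring $R$ is essential in $R_{A}$, then $A$ is right non-singular and $R = \Q(A)$.
\end{remark}

\begin{definition}
A regular, right self-injective ring $R$ is \emph{separable} if there is a countably generated $\cent(R)$-submodule $A \subseteq R$ such that $A \cap I \neq 0$ for every non-zero right ideal $I$ of $R$.
\end{definition}

If $R$ is separable, then so is $zR$ for every central idempotent $z$. If a right non-singular ring $A$ is countably generated as a module over a central subring, then $\Q(A)$ is separable, because every non-zero right ideal of $\Q(A)$ meets $A$.

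\begin{prop}\label{proposition:model}
Let $C$ be a commutative, regular, self-injective ring. Then $\RR_{C}$ is separable, has no non-zero abelian idempotent, and has center $C$.
\end{prop}

\begin{proof}
Write $U := \M_{2^{\infty}}(C)$ and $R := \RR_{C}$. The ring $U$ is regular and countably generated over $C$, so $R$ is separable. A non-zero right ideal of $R$ contains a non-zero element $a$ of some $\M_{2^{n}}(C)$. With respect to $\M_{2^{n+1}}(C) = \M_{2^{n}}(C) \otimes_{C} \M_{2}(C)$, it then contains the independent, isomorphic, non-zero right ideals $(a \otimes e_{11})R$ and $(a \otimes e_{22})R$. By \cite[Theorem~3.4]{GoodearlBook}, it is not generated by an abelian idempotent.

Let $q \in \cent(R)$ and $J := \{ c \in C \mid qc \in C \}$. For every non-zero idempotent $z \in C$, there is a non-zero $a \in zU$ with $qa \in U$. We have $UaU = Uc$ for a non-zero idempotent $c \leq z$ of $C$. Hence $qc \in UqaU \subseteq U$, and so $qc \in \cent(U) = C$. Thus $J$ is an essential ideal of $C$, and $JU$ is an essential right ideal of $U$. By self-injectivity there is $c_{0} \in C$ with $(q-c_{0})J = 0$. Non-singularity gives $q = c_{0}$.
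\end{proof}

\section{Crossed products}\label{section:crossed}

We set up the graded framework in which Theorems~\ref{theorem:a} and~\ref{theorem:c} are proved together.

\begin{definition}
Let $\Gamma$ be a group. A $\Gamma$-graded ring $P = \bigoplus_{\gamma \in \Gamma} P_{\gamma}$ is an \emph{admissible crossed product} if
\begin{itemize}
\item[---] every $P_{\gamma}$ contains a unit $u_{\gamma}$ of $P$,
\item[---] $R := P_{1}$ is regular and right self-injective, with no non-zero abelian idempotent,
\item[---] every central idempotent of $R$ is central in $P$.
\end{itemize}
We write $D = D(P)$ for the centralizer of $R$ in $P$.
\end{definition}

Until the end of Section~\ref{section:frames}, $P$ is an admissible crossed product, $u_{1} = 1$, and all idempotents are understood to lie in $R$. For trivial $\Gamma$, we have $P = R$ and $D = \cent(R)$.

\begin{remark}\label{remark:graded}
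Since $P_{\gamma} = u_{\gamma}R = Ru_{\gamma}$, the following hold.
\begin{enumerate}
\item\label{graded.1} For every $x \in P_{\gamma}$ there is $x' \in P_{\gamma^{-1}}$ with $xx'x = x$. A right ideal of $P$ generated by finitely many homogeneous elements has the form $gP$ for an idempotent $g$.
\item\label{graded.2} Each $P_{\gamma}$ is a non-singular injective right $R$-module, and $P_{\gamma} = \prod_{\lambda} z_{\lambda}P_{\gamma}$ for every partition of unity $(z_{\lambda})$ by central idempotents. For a central idempotent $z$, the ring $zP$ is an admissible crossed product with $D(zP) = zD$.
\item\label{graded.3} $D$ is a graded subring of $P$. The formula $\theta_{\gamma}(d) := u_{\gamma}du_{\gamma}^{-1}$ defines an action of $\Gamma$ on $D$ which does not depend on the choice of the $u_{\gamma}$. We have $dp = p\,\theta_{\gamma}^{-1}(d)$ for all $d \in D$ and $p \in P_{\gamma}$.
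\end{enumerate}
\end{remark}

\begin{lem}\label{lemma:units}
For every homogeneous $d \in D$, there is a central idempotent $z$ such that $d$ is a unit of $zD$.
\end{lem}

\begin{proof}
The principal right ideal $dP \cap R$ of $R$ is two-sided, because $d$ commutes with $R$. As $R$ is regular, it is generated by a central idempotent $z$, so $dP = zP$. Symmetrically, $Pd = Pz'$ for a central idempotent $z'$. Both are central in $P$, whence $z = zz' = z'$. Thus $d$ is a unit of $zP$, and its inverse commutes with $R$.
\end{proof}

\begin{lem}\label{lemma:basis}
Let $v_{1},\ldots,v_{n} \in P$ be homogeneous and let $z$ be a non-zero central idempotent. There are a non-zero central idempotent $z' \leq z$ and $\Lambda \subseteq \{1,\ldots,n\}$ such that $(v_{i}z')_{i \in \Lambda}$ is a basis of the right $z'D$-module $\sum_{i=1}^{n} v_{i}z'D$. If $v_{1} = 1$, we can arrange that $1 \in \Lambda$.
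\end{lem}

\begin{proof}
Treat the $v_{i}$ in order, starting from $z' = z$ and $\Lambda = \emptyset$. If $v_{k}z'$ together with the elements already chosen is linearly independent over $z'D$, add $k$ to $\Lambda$. Otherwise there is a relation with homogeneous coefficients in $z'D$ in which the coefficient $d$ of $v_{k}z'$ is non-zero. Replace $z'$ by the central idempotent which Lemma~\ref{lemma:units} attaches to $d$. Then $v_{k}z'$ lies in the span of the elements already chosen.
\end{proof}

For trivial $\Gamma$, the next lemma is the well-known description of the center of a corner~\cite{Berberian}.

\begin{lem}\label{lemma:corner}
Let $e$ be an idempotent, and let $c \in eP_{\gamma}e$ commute with $eRe$. Then $c = de$ for some $d \in D \cap P_{\gamma}$.
\end{lem}

\begin{proof}
Suppose that $\sum_{j} a_{j}eb_{j} = 0$ with $a_{j},b_{j} \in R$. Write $\sum_{j} a_{j}cb_{j} = ru_{\gamma}$, where $r \in ReR$. For every $x \in R$,
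\[
exru_{\gamma} = \sum\nolimits_{j} (exa_{j}e)cb_{j} = cex\sum\nolimits_{j} a_{j}eb_{j} = 0 .
\]
Hence $rRr = 0$, so $r = 0$. Therefore $\sum_{j} a_{j}eb_{j} \mapsto \sum_{j} a_{j}cb_{j}$ is a well-defined $R$-bimodule map $ReR \to P_{\gamma}$. By injectivity, it is left multiplication by some $d \in P_{\gamma}$. We may assume that $d = dz$, where $z$ is the central cover of $e$. For $r \in R$, the element $rd-dr \in P_{\gamma}z$ annihilates $ReR$, which is essential in $zR$. Thus $rd = dr$. Finally, $de = c$.
\end{proof}

\section{Independence}\label{section:independence}

The aim of this section is Proposition~\ref{proposition:independence}. Separability is not needed for it.

\begin{definition}
A family $v_{1},\ldots,v_{k}$ of homogeneous elements of $P$ is \emph{free on} an idempotent $e$ if the map $(eP)^{k} \to P$, $(x_{i}) \mapsto \sum_{i} v_{i}x_{i}$ is injective.
\end{definition}

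A family which is free on $e$ is free on every idempotent $f \leq e$.

\begin{lem}\label{lemma:free}
Let $e$ be an idempotent.
\begin{enumerate}
\item\label{free.1} If $x$ is homogeneous and $xe \neq 0$, then $x$ is free on some non-zero idempotent $f \leq e$.
\item\label{free.2} If $v_{1},\ldots,v_{k}$ is free on $e$, then there are homogeneous $t_{i} \in eP$, of degree inverse to that of $v_{i}$, with $t_{i}v_{j}e = \delta_{ij}e$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{free.1} Choose $x'$ of degree inverse to that of $x$ with $(xe)x'(xe) = xe$. Then $f := ex'xe$ is an idempotent with $f \leq e$ and $xf = xe \neq 0$. If $y \in fP$ and $xy = 0$, then $y = fy = ex'xy = 0$.

\ref{free.2} Let $w_{i}$ be a homogeneous unit of the same degree as $v_{i}$, and put $e_{i} := w_{i}ew_{i}^{-1}$. The map $\bigoplus_{i} e_{i}R \to R$, $(x_{i}) \mapsto \sum_{i} v_{i}w_{i}^{-1}x_{i}$ is injective, since $w_{i}^{-1}e_{i}R \subseteq eP$. Its domain is an injective module, so it splits. Thus there are $r_{i} \in e_{i}R$ with $r_{i}v_{j}w_{j}^{-1}e_{j} = \delta_{ij}e_{i}$. Take $t_{i} := w_{i}^{-1}r_{i}$.
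\end{proof}

\begin{lem}\label{lemma:dichotomy}
Let $v_{1},\ldots,v_{k}$ be free on a non-zero idempotent $e$, where $k \geq 0$, and let $v$ be homogeneous. Then one of the following holds.
\begin{enumerate}
\item\label{dichotomy.1} The family $v_{1},\ldots,v_{k},v$ is free on some non-zero idempotent $f \leq e$.
\item\label{dichotomy.2} There are $d_{1},\ldots,d_{k} \in D$ such that $u := v - \sum_{i} v_{i}d_{i}$ is homogeneous and $ue = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that~\ref{dichotomy.1} fails. We claim that
\begin{equation}\label{eq:span}
vf \in \sum\nolimits_{i} v_{i}fP \qquad \text{for every idempotent } f \leq e .
\end{equation}
Indeed, write $\sum_{i} v_{i}fP = gP$ with an idempotent $g$. If $(1-g)vf \neq 0$, then $(1-g)v$ is free on a non-zero idempotent $f' \leq f$ by Lemma~\ref{lemma:free}\ref{free.1}. Given a relation $\sum_{i} v_{i}x_{i} + vx = 0$ with $x_{i},x \in f'P$, multiplication by $1-g$ yields $x = 0$, and then all $x_{i}$ vanish. This is~\ref{dichotomy.1}, contrary to the assumption.

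Let $t_{i}$ be as in Lemma~\ref{lemma:free}\ref{free.2}, and put $c_{i} := t_{i}ve \in ePe$. By~\eqref{eq:span}, we have $ve = \sum_{i} v_{i}c_{i}$, and $c_{i}f \in fP$ for every idempotent $f \leq e$. Applying the latter to $f$ and to $e-f$ gives $c_{i}f = fc_{i}f = fc_{i}$. By Remark~\ref{remark:facts}\ref{facts.4}, the ring $eRe$ is a ring of $2 \times 2$ matrices, so it is generated by its idempotents. Hence $c_{i}$ commutes with $eRe$. By Lemma~\ref{lemma:corner}, $c_{i} = d_{i}e$ for some $d_{i} \in D$ of the same degree as $c_{i}$. This gives~\ref{dichotomy.2}.
\end{proof}

\begin{lem}\label{lemma:room}
Let $T$ be a finite set of homogeneous elements and $f$ a non-zero idempotent. There are non-zero idempotents $f_{1},f_{2} \leq f$ such that $f_{1}R \cong f_{2}R$ and $f_{2}P \cap \sum_{t \in T} tf_{1}P = 0$.
\end{lem}

\begin{proof}
Begin with the one-element family $1$, which is free on $f$, and apply Lemma~\ref{lemma:dichotomy} to the elements of $T$ one after another. We obtain a non-zero idempotent $f' \leq f$ and a family $v_{1} = 1,v_{2},\ldots,v_{k}$ which is free on $f'$ and satisfies $Tf' \subseteq \sum_{i} v_{i}Df'$. Write $f' = f_{1}+f_{2}$ with orthogonal idempotents such that $f_{1}R \cong f_{2}R$. As $D$ commutes with $f_{1}$, we have $tf_{1}P \subseteq \sum_{i} v_{i}f_{1}P$ for all $t \in T$. If $x \in f_{2}P$ equals $\sum_{i} v_{i}x_{i}$ with $x_{i} \in f_{1}P$, then freeness on $f'$ gives $x = x_{1} \in f_{1}P \cap f_{2}P = 0$.
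\end{proof}

\begin{prop}\label{proposition:independence}
Suppose that $R \neq 0$. Every finite family of homogeneous elements of $P$ which is right linearly independent over $D$ is free on some non-zero idempotent.
\end{prop}

\begin{proof}
We argue by induction, the empty family being free on $1$. Let $v_{1},\ldots,v_{k},v$ be linearly independent, with $v_{1},\ldots,v_{k}$ free on $e \neq 0$. By Lemma~\ref{lemma:dichotomy}, we may assume that $ue = 0$ for a homogeneous element $u = v - \sum_{i} v_{i}d_{i}$ with $d_{i} \in D$. Left multiplication by $d_{i}$ preserves $e'P$ for every idempotent $e'$. So it suffices to show that $v_{1},\ldots,v_{k},u$ is free on some non-zero idempotent.

Let $z$ be the central cover of $e$. Linear independence gives $uz \neq 0$. Since $ReR$ is essential in $zR$, there is $b \in R$ with $ube \neq 0$. By Lemma~\ref{lemma:free}\ref{free.1}, $ub$ is free on a non-zero idempotent $f \leq e$. Choose $t_{1},\ldots,t_{k}$ for $v_{1},\ldots,v_{k}$ and $e$ as in Lemma~\ref{lemma:free}\ref{free.2}. Apply Lemma~\ref{lemma:room} to $f$ and
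\[
T := \{ t_{j}v_{i}b,\ t_{j}ub \mid 1 \leq i,j \leq k \}
\]
to obtain $f_{1}$ and $f_{2}$. Choose $s \in f_{2}Rf_{1}$ and $s' \in f_{1}Rf_{2}$ with $s's = f_{1}$, and put $y := s + bf_{1} \in Rf_{1}$.

Suppose that $\sum_{i} v_{i}yx_{i} + uyx = 0$ with $x_{i},x \in f_{1}P$. As $s \in eR$, we have $us = 0$ and $t_{j}v_{i}s = \delta_{ij}s$. Multiplying the relation by $t_{j}$ therefore gives
\[
sx_{j} = -\sum\nolimits_{i} t_{j}v_{i}bx_{i} - t_{j}ubx \in f_{2}P \cap \sum\nolimits_{t \in T} tf_{1}P = 0 .
\]
Thus $x_{j} = s'sx_{j} = 0$ for all $j$. The relation now reads $ubx = 0$, so $x = 0$. This shows that $y \neq 0$ and that $v_{1},\ldots,v_{k},u$ is free on any idempotent $e'$ with $e'R = yR$.
\end{proof}

\section{Homogeneity}\label{section:homogeneity}

Our first use of Proposition~\ref{proposition:independence} determines the principal right ideals of a separable ring. Only the case of trivial $\Gamma$ is involved. For prime group algebras, the conclusion is contained in~\cite{HannahOMeara}. Write $C := \cent(R)$.

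\begin{lem}\label{lemma:selection}
Let $v_{1},\ldots,v_{n} \in R$ and let $f$ be a faithful idempotent. There is $y \in Rf$ such that $vy \neq 0$ for every non-zero $v \in \sum_{i} v_{i}C$.
\end{lem}

\begin{proof}
By Zorn's lemma and Remark~\ref{remark:facts}\ref{facts.2}, it is enough to show that below every non-zero central idempotent $z$ there is a non-zero central idempotent $z''$ such that the assertion holds in $z''R$. Take $z' \leq z$ and $\Lambda$ from Lemma~\ref{lemma:basis}. By Proposition~\ref{proposition:independence}, $(v_{i})_{i \in \Lambda}$ is free on a non-zero idempotent $e \leq z'$. Since $f$ is faithful, there is a non-zero $y \in eRf$. Let $z''$ be its central cover. If $v = \sum_{i \in \Lambda} v_{i}c_{i}$ with $c_{i} \in z''C$ and $vy = 0$, then $yc_{i} = 0$ by freeness. Hence $c_{i} = 0$ for all $i$.
\end{proof}

\begin{prop}\label{proposition:homogeneity}
Let $R$ be a separable, regular, right self-injective ring without non-zero abelian idempotents. If $e$ is an idempotent with central cover $z$, then $eR \cong zR$. In particular, $R$ is of Type~III, and $R \cong R^{m}$ as right modules for all $m \geq 1$.
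\end{prop}

\begin{proof}
Passing to $zR$, we may assume that $e$ is faithful. Repeated halving by Remark~\ref{remark:facts}\ref{facts.4} produces an infinite direct sum inside $eR$ of right ideals generated by faithful idempotents. Dividing the $n$-th summand into $n$ isomorphic parts, we get faithful idempotents $f_{n}$ with $\bigoplus_{n \geq 1} (f_{n}R)^{n} \lesssim eR$.

Let $a_{1},a_{2},\ldots$ generate a $C$-module $A$ witnessing separability. By Lemma~\ref{lemma:selection}, choose $y_{n} \in Rf_{n}$ with $ay_{n} \neq 0$ for all non-zero $a \in \sum_{i \leq n} a_{i}C$. Put $I_{n} := \sum_{i \leq n} a_{i}y_{n}R$ and $I := \sum_{n} I_{n}$. Every non-zero right ideal contains a non-zero $a \in A$, hence a non-zero element $ay_{n} \in I$. So $I$ is essential.

Let $J_{n}$ be a complement of $\sum_{l < n} I_{l}$ in $\sum_{l \leq n} I_{l}$. Then $I = \bigoplus_{n} J_{n}$. The module $J_{n}$ is projective and a quotient of $I_{n}$, hence of $(f_{n}R)^{n}$. Therefore $J_{n} \lesssim (f_{n}R)^{n}$, and $I \lesssim eR$. As $eR$ is injective and $I$ is essential, this embedding extends to an embedding of $R$. By Remark~\ref{remark:facts}\ref{facts.3}, $eR \cong R$.

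Together with Remark~\ref{remark:facts}\ref{facts.4}, this yields $eR \cong (eR)^{m}$ for every idempotent $e$ and every $m \geq 1$, which proves the last assertion.
\end{proof}

\section{Frames}\label{section:frames}

In this section $R = P_{1}$ is separable. We construct matrix subrings of $P$ over $D$ which represent prescribed elements on a suitable right ideal.

\begin{definition}
A \emph{frame} of \emph{type} $(\gamma_{1},\ldots,\gamma_{m}) \in \Gamma^{m}$ is a basis $s = (s_{1},\ldots,s_{m})$ of the right module $P_{P}$ with $s_{i} \in P_{\gamma_{i}}$. Its dual basis consists of the elements $s_{i}^{*} \in P_{\gamma_{i}^{-1}}$ determined by
\[
s_{i}^{*}s_{j} = \delta_{ij}, \qquad \sum\nolimits_{i} s_{i}s_{i}^{*} = 1 .
\]
We put $B(s) := \sum_{i,j} s_{i}Ds_{j}^{*}$. The \emph{product} of frames $s$ and $t$ is the frame $st := (s_{i}t_{k})_{i,k}$, with dual basis $(t_{k}^{*}s_{i}^{*})_{i,k}$.
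\end{definition}

\begin{remark}\label{remark:frames}
Frames of every type exist: take a basis $r_{1},\ldots,r_{m}$ of $R_{R}$, available by Proposition~\ref{proposition:homogeneity}, and put $s_{i} := r_{i}u_{\gamma_{i}}$. The set $B(s)$ is a graded subring of $P$, and $(d_{ij}) \mapsto \sum_{i,j} s_{i}d_{ij}s_{j}^{*}$ is an isomorphism $\M_{m}(D) \to B(s)$. If $t$ is a frame of type $(\eta_{k})$, then Remark~\ref{remark:graded}\ref{graded.3} gives
\begin{equation}\label{eq:inclusion}
s_{i}ds_{j}^{*} = \sum\nolimits_{k} (s_{i}t_{k})\,\theta_{\eta_{k}}^{-1}(d)\,(s_{j}t_{k})^{*} \qquad (d \in D).
\end{equation}
In particular, $B(s) \subseteq B(st)$.
\end{remark}

For $F \subseteq P$, we write $FD$ for the right $D$-submodule generated by $F$.

\begin{prop}\label{proposition:frame}
Let $F$ be a finite set of homogeneous elements of $P$. There is a frame $t = (t_{1},\ldots,t_{m})$ with $t_{1} \in R$ such that, for every non-zero $v \in FD$,
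\[
0 \neq vt_{1} \in \sum\nolimits_{k} t_{k}D .
\]
\end{prop}

\begin{proof}
We may assume that $F = \{ v_{1},\ldots,v_{n} \}$, where $v_{1} = 1$ and $v_{i} \in P_{\gamma_{i}}$. Put $m := n+1$ and $\gamma_{m} := 1$. We look for a frame of type $(\gamma_{1},\ldots,\gamma_{m})$.

The problem is local. Suppose it is solved in $z_{\lambda}P$ for all members of a partition of unity $(z_{\lambda})$ by central idempotents. By Remark~\ref{remark:graded}\ref{graded.2}, the local frames and their dual bases combine to a frame $t$ of $P$. For $v \in FD$, each $t_{k}^{*}vt_{1}$ commutes with $R$, because this holds after multiplication by every $z_{\lambda}$. If $v \neq 0$, then $vz_{\lambda} \neq 0$ for some $\lambda$, so $vt_{1} \neq 0$. By Zorn's lemma, it thus suffices to solve the problem below any given non-zero central idempotent, after shrinking the latter if necessary.

By Lemma~\ref{lemma:basis}, we may therefore assume that $FD$ has a basis $(v_{i})_{i \in \Lambda}$ with $1 \in \Lambda$. By Proposition~\ref{proposition:independence}, this family is free on a non-zero idempotent $e$. Shrinking again, we may assume that $e$ is faithful. Write $e = e_{1}+e_{2}$ with orthogonal idempotents such that $e_{1}R \cong e_{2}R$. Both are faithful. By Proposition~\ref{proposition:homogeneity}, there is a left invertible $y \in R$ with $yR = e_{1}R$. Put $t_{i} := v_{i}y$ for $i \in \Lambda$. These elements form a basis of the right ideal $\sum_{i \in \Lambda} v_{i}e_{1}P$, which equals $gP$ for an idempotent $g$.

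Since $v_{1} = 1$, freeness on $e$ gives $e_{2}P \cap gP = 0$. Thus $e_{2}R \lesssim (1-g)R$, and $1-g$ is faithful. By Proposition~\ref{proposition:homogeneity}, $(1-g)R$ has a basis $(r_{i})$ indexed by the non-empty set $\{1,\ldots,m\} \setminus \Lambda$. Put $t_{i} := r_{i}u_{\gamma_{i}}$ for these indices. Then $t$ is a frame of the required type with $t_{1} = y$. For $v = \sum_{i \in \Lambda} v_{i}d_{i}$ with $d_{i} \in D$, we have $vt_{1} = \sum_{i \in \Lambda} t_{i}d_{i}$, and this vanishes only if $v = 0$.
\end{proof}

\begin{cor}\label{corollary:step}
Let $s$ be a frame and $F$ a finite set of homogeneous elements. There are a frame $t$ and $\epsilon \in B(st) \cap R$ such that $0 \neq v\epsilon \in B(st)$ for every non-zero $v \in FD$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{proposition:frame} to $F' := \bigcup_{i,j} s_{i}^{*}Fs_{j}$, and put $\epsilon := \sum_{j} s_{j}t_{1}t_{1}^{*}s_{j}^{*}$. Let $v \in FD$. By Remark~\ref{remark:graded}\ref{graded.3}, $v_{ij} := s_{i}^{*}vs_{j}$ lies in $F'D$. Hence
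\[
v\epsilon = \sum\nolimits_{i,j} s_{i}(v_{ij}t_{1})t_{1}^{*}s_{j}^{*} \in \sum\nolimits_{i,j,k} (s_{i}t_{k})D(s_{j}t_{1})^{*} \subseteq B(st).
\]
If $v \neq 0$, then some $v_{ij}$ is non-zero, and $s_{i}^{*}(v\epsilon)s_{j}t_{1} = v_{ij}t_{1} \neq 0$.
\end{proof}

\begin{lem}\label{lemma:countable}
Suppose that $\Gamma$ is countable. There is a countable set $\Omega$ of homogeneous elements such that, for every non-zero homogeneous $p \in P$, some $x \in R \cap \Omega D$ satisfies $0 \neq px \in \Omega D$.
\end{lem}

\begin{proof}
Let $a_{1},a_{2},\ldots$ generate a $\cent(R)$-module $A$ witnessing separability, and let $(r_{1},r_{2})$ be a frame contained in $R$. Put
\[
\Omega := \{ u_{\gamma}r_{i}^{*}a_{n} \mid \gamma \in \Gamma,\ i \in \{1,2\},\ n \geq 1 \}.
\]
Let $p = u_{\gamma}q$ with $0 \neq q \in R$. By Lemma~\ref{lemma:free}\ref{free.1}, $q$ is free on a non-zero idempotent $f$. The non-zero right ideal $(r_{1}+r_{2}q)fR$ contains a non-zero $a \in A$. Write $a = r_{1}x + r_{2}qx$ with $0 \neq x \in fR$. Then $x = r_{1}^{*}a \in \Omega D$ and $0 \neq px = u_{\gamma}r_{2}^{*}a \in \Omega D$.
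\end{proof}

\section{The isomorphism theorem}\label{section:isomorphism}

We now compare two admissible crossed products $P$ and $P'$ over the same group $\Gamma$. Call a graded subring $B \subseteq P$ \emph{dense} if, for every non-zero homogeneous $p \in P$, there is $b \in B_{1}$ with $0 \neq pb \in B$. The following is a graded form of the uniqueness of maximal quotient rings.

\begin{lem}\label{lemma:extension}
Every graded isomorphism $\phi \colon B \to B'$ between dense graded subrings of $P$ and $P'$ extends to a graded isomorphism $P \to P'$.
\end{lem}

\begin{proof}
By Remark~\ref{remark:quotients}, $P_{1} = \Q(B_{1})$. So each $P_{\gamma} = u_{\gamma}P_{1}$ is a non-singular injective right $B_{1}$-module, in which $B_{\gamma}$ is essential. The same holds for $P'$ and $B'$. Hence $\phi$ extends to an additive, degree-preserving bijection $\psi \colon P \to P'$ with $\psi(pb) = \psi(p)\phi(b)$ for all $p \in P$ and $b \in B_{1}$.

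Next, $xB'_{\eta} \neq 0$ for every non-zero homogeneous $x \in P'$ and every $\eta \in \Gamma$. Indeed, if $u \in P'_{\eta}$ is a unit, then $\{ b \in B'_{1} \mid ub \in B' \}$ is an essential right ideal of $B'_{1}$, and $xu$ does not annihilate it.

Let $p \in P$ be homogeneous and let $c \in B_{\eta}$ satisfy $pc \in B$. For all $c' \in B_{\eta^{-1}}$, we have $cc' \in B_{1}$ and hence
\[
\bigl(\psi(p)\phi(c) - \phi(pc)\bigr)\phi(c') = \psi(p)\phi(cc') - \psi(pcc') = 0 .
\]
By the preceding paragraph, $\psi(p)\phi(c) = \phi(pc)$.

Finally, let $p,q \in P$ be homogeneous. The elements $b \in B_{1}$ with $qb \in B$ and $pqb \in B$ form an essential right ideal of $B_{1}$. Each of them satisfies
\[
\psi(pq)\phi(b) = \phi(pqb) = \psi(p)\phi(qb) = \psi(p)\psi(q)\phi(b).
\]
Non-singularity gives $\psi(pq) = \psi(p)\psi(q)$.
\end{proof}

\begin{thm}\label{theorem:graded}
Let $\Gamma$ be a countable group, and let $P$ and $P'$ be admissible crossed products over $\Gamma$ with $P_{1}$ and $P'_{1}$ separable. Then every $\Gamma$-equivariant graded isomorphism $\phi \colon D(P) \to D(P')$ extends to a graded isomorphism $P \to P'$.
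\end{thm}

\begin{proof}
If $s$ and $s'$ are frames of the same type in $P$ and $P'$, then
\[
\phi_{s,s'} \colon B(s) \longrightarrow B(s'), \qquad s_{i}ds_{j}^{*} \longmapsto s'_{i}\phi(d)(s'_{j})^{*}
\]
is a graded isomorphism. If $t$ and $t'$ are further frames of a common type, then $\phi_{st,s't'}$ extends $\phi_{s,s'}$, by~\eqref{eq:inclusion} and the equivariance of $\phi$.

Take $\Omega \subseteq P$ and $\Omega' \subseteq P'$ from Lemma~\ref{lemma:countable}, and write them as increasing unions of finite sets $F_{n}$ and $F'_{n}$. We define frames $s^{(n)}$ in $P$ and $s'^{(n)}$ in $P'$, of the same type, starting with the one-element frames $(1)$. For even $n$, obtain $t$ by applying Corollary~\ref{corollary:step} to $s^{(n)}$ and $F_{n}$, and let $t'$ be any frame in $P'$ of the same type as $t$. For odd $n$, obtain $t'$ by applying the corollary to $s'^{(n)}$ and $F'_{n}$, and let $t$ be any frame in $P$ of the same type. In both cases put $s^{(n+1)} := s^{(n)}t$ and $s'^{(n+1)} := s'^{(n)}t'$.

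The maps $\phi_{s^{(n)},s'^{(n)}}$ combine to a graded isomorphism from $B := \bigcup_{n} B(s^{(n)})$ to $B' := \bigcup_{n} B(s'^{(n)})$ which extends $\phi$. We check that $B$ is dense. Let $p \in P$ be non-zero and homogeneous, and choose $x$ as in Lemma~\ref{lemma:countable}. For some even $n$, both $x$ and $px$ lie in $F_{n}D(P)$. With $\epsilon$ the element provided at step $n$, we have $x\epsilon \in B_{1}$ and $0 \neq px\epsilon \in B$. In the same way $B'$ is dense. Now Lemma~\ref{lemma:extension} applies.
\end{proof}

\begin{thm}\label{theorem:classification}
Let $R$ and $S$ be separable, regular, right self-injective rings without non-zero abelian idempotents. Then every isomorphism $\cent(R) \to \cent(S)$ extends to an isomorphism $R \to S$. The assignment $C \mapsto \RR_{C}$ induces a bijection between the isomorphism classes of commutative, regular, self-injective rings and those of separable, regular, right self-injective rings of Type~III.
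\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{theorem:graded} for the trivial group. The second follows from it by Remark~\ref{remark:facts} and Propositions~\ref{proposition:model} and~\ref{proposition:homogeneity}.
\end{proof}

\section{Maximal quotient rings}\label{section:quotients}

We translate Theorem~\ref{theorem:classification} into a statement about rings of countable size. Recall that the extended centroid of a prime ring $A$ is the field $\cent(\Q(A))$.

\begin{thm}\label{theorem:quotients}
Let $A$ be a right non-singular ring which is countably generated as a module over a central subring.
\begin{enumerate}
\item\label{quotients.1} $\Q(A)$ is the product of a ring of Type~I and a ring of the form $\RR_{C}$.
\item\label{quotients.2} If $A$ is prime with extended centroid $K$ and has no uniform right ideal, then $\Q(A) \cong \RR_{K}$ as $K$-algebras.
\end{enumerate}
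\end{thm}

\begin{proof}
The ring $R := \Q(A)$ is separable, so~\ref{quotients.1} follows from Remark~\ref{remark:facts}\ref{facts.5} and Theorem~\ref{theorem:classification}. In~\ref{quotients.2}, $R$ is prime. If $e$ were a non-zero abelian idempotent, then $eRe$ would be a division ring and $eR$ a minimal right ideal, so $eR \cap A$ would be uniform. Hence Theorem~\ref{theorem:classification} applies to $R$ itself.
\end{proof}

\begin{cor}\label{corollary:examples}
Let $K$ be a field. Each of the following algebras has maximal right quotient ring $\RR_{K}$.
\begin{enumerate}
\item\label{examples.1} Every central simple $K$-algebra of countable dimension which contains an infinite direct sum of non-zero right ideals.
\item\label{examples.2} The free algebra $K\langle x_{1},\ldots,x_{n} \rangle$, for $n \geq 2$.
\item\label{examples.3} The group algebra $K[G]$, where $K$ has characteristic zero, $G$ is countable with all non-trivial conjugacy classes infinite, and either $G$ has a non-trivial locally finite normal subgroup, or $G$ is residually finite and contains a non-abelian free group.
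\end{enumerate}
\end{cor}

\begin{proof}
\ref{examples.1} A simple ring $A$ is non-singular, and its extended centroid is its center. If $I$ is a non-zero right ideal, then $A = AI$ is a quotient of some $I^{n}$, hence embeds into $I^{n}$. So $I$ cannot be uniform.

\ref{examples.2} The Leavitt algebra $L_{n}$, with generators $x_{i},x_{i}^{*}$ and relations $x_{i}^{*}x_{j} = \delta_{ij}$ and $\sum_{i} x_{i}x_{i}^{*} = 1$, is central simple and falls under~\ref{examples.1}. It is a right quotient ring of its free subalgebra $K\langle x_{1},\ldots,x_{n} \rangle$. Indeed, given $p,q \in L_{n}$ with $p \neq 0$, all words $w$ in the $x_{i}$ of a sufficiently large fixed length have $qw$ in the free subalgebra, and $pw \neq 0$ for one of them because $\sum_{w} ww^{*} = 1$.

\ref{examples.3} The algebra $K[G]$ is prime by Connell's theorem (see~\cite{Passman}) and non-singular by~\cite{Snider}. Its center is $K$, hence so is its extended centroid~\cite{Formanek}. Hannah~\cite{Hannah} proved that, if a prime non-singular group algebra $K[G]$ has a uniform right ideal, then $G$ has no non-trivial locally finite normal subgroup, and $\Q(K[G])$ is Artinian in case $G$ is residually finite. The latter is impossible if $G$ contains a non-abelian free group $H$, since an infinite direct sum of right ideals of $K[H]$ induces one in $K[G]$.
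\end{proof}

In particular, $L_{2}$ and $L_{2} \otimes_{K} L_{2}$ have isomorphic maximal right quotient rings, although the two algebras are not Morita equivalent~\cite{AraCortinas}.

\section{Group actions}\label{section:actions}

For a unit $w$, put $\Ad(w)(x) := wxw^{-1}$. Two actions $\alpha$ and $\beta$ of $\Gamma$ on rings $R$ and $S$ are \emph{cocycle conjugate} if there are an isomorphism $\psi \colon R \to S$ and units $w_{\gamma} \in \GL(S)$ such that
\[
w_{\gamma\eta} = w_{\gamma}\beta_{\gamma}(w_{\eta}), \qquad \psi\alpha_{\gamma}\psi^{-1} = \Ad(w_{\gamma})\beta_{\gamma} \qquad (\gamma,\eta \in \Gamma).
\]
These are exactly the conditions for $ru_{\gamma} \mapsto \psi(r)w_{\gamma}u_{\gamma}$ to define a graded isomorphism $R \rtimes_{\alpha} \Gamma \to S \rtimes_{\beta} \Gamma$, where $u_{\gamma}$ now denotes the canonical unit. An action is \emph{outer} if $\alpha_{\gamma}$ is not inner for any $\gamma \neq 1$.

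For a field $K$, the ring $\RR_{K}$ is simple, since all its non-zero principal right ideals are isomorphic by Proposition~\ref{proposition:homogeneity}.

\begin{lem}\label{lemma:inner}
Let $T$ be a simple ring and $\sigma \in \Aut(T)$. If $q \in \Q(T)$ is non-zero and $qx = \sigma(x)q$ for all $x \in T$, then $q$ is a unit of $T$.
\end{lem}

\begin{proof}
The set $\{ x \in T \mid qx \in T \}$ is a non-zero two-sided ideal, so $q \in T$. Then $qT = Tq$ is a non-zero ideal as well.
\end{proof}

\begin{thm}\label{theorem:actions}
Let $\Gamma$ be a countable group.
\begin{enumerate}
\item\label{actions.1} Let $\alpha$ and $\beta$ be actions of $\Gamma$ on separable, regular, right self-injective rings of Type~III, both fixing all central idempotents. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if there is a $\Gamma$-equivariant graded isomorphism $D(\alpha) \to D(\beta)$.
\item\label{actions.2} Let $K$ be a field. Then $\Gamma$ has an outer $K$-linear action on $\RR_{K}$, and any two such actions are cocycle conjugate by a $K$-linear automorphism.
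\end{enumerate}
\end{thm}

\begin{proof}
\ref{actions.1} The two skew group rings are admissible crossed products. A graded isomorphism between them restricts to an equivariant graded isomorphism $D(\alpha) \to D(\beta)$. The converse is Theorem~\ref{theorem:graded}.

\ref{actions.2} By Lemma~\ref{lemma:units}, every non-zero homogeneous element of $D(\alpha)$ is a unit. So $D(\alpha)$ is non-zero in degree $\gamma$ if and only if $\alpha_{\gamma}$ is inner. For an outer $K$-linear action, $D(\alpha)$ is therefore $K$, concentrated in degree $1$ and with trivial action. Theorem~\ref{theorem:graded} gives uniqueness.

For existence, let $\Gamma$ permute the factors of $U := \bigotimes_{\Gamma \times \N} \M_{2}(K) \cong \M_{2^{\infty}}(K)$ by left translation, and extend the action to $\Q(U) \cong \RR_{K}$. If $\gamma \neq 1$ acted by an inner automorphism, then by Lemma~\ref{lemma:inner} this would be implemented by a unit of $U$. Such a unit commutes with all but finitely many factors, whereas $\gamma$ moves every factor.
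\end{proof}

Let $\Out_{K}(\RR_{K})$ be the group of $K$-linear automorphisms of $\RR_{K}$ modulo the inner ones. Following Connes~\cite{Connes75}, we attach two invariants to a $K$-linear automorphism $\alpha$. Its \emph{outer period} $p$ is its order in $\Out_{K}(\RR_{K})$, and $\alpha$ is \emph{aperiodic} if $p = \infty$. If $p < \infty$ and $\alpha^{p} = \Ad(w)$, then $\alpha(w) = \lambda w$ for some $\lambda \in K \setminus \{0\}$, called the \emph{obstruction} of $\alpha$.

\begin{cor}\label{corollary:out}
Two elements of $\Out_{K}(\RR_{K})$ are conjugate if they have the same outer period and, when this is finite, the same obstruction. For every non-trivial $\alpha \in \Out_{K}(\RR_{K})$, each element of the group is a product of four conjugates of $\alpha^{\pm 1}$. In particular, $\Out_{K}(\RR_{K})$ is simple.
\end{cor}

\begin{proof}
Put $R := \RR_{K}$ and view $\alpha$ as an action of $\Z$, with $u$ the canonical unit belonging to the generator. If $p = \infty$, then $D(\alpha) = K$. Otherwise $D(\alpha) = K[d,d^{-1}]$, where $d := w^{-1}u^{p}$ has degree $p$ and $udu^{-1} = \lambda^{-1}d$. So the first assertion follows from Theorem~\ref{theorem:graded}.

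Write $U := \M_{2^{\infty}}(K)$. We claim that $R \otimes_{K} R$ is a right quotient ring of $U \otimes_{K} U$. Given a finite-dimensional subspace $V \subseteq R$, the right ideal $I := \{ b \in U \mid Vb \subseteq U \}$ is essential in $U$, so no non-zero element of $R$ annihilates it. Treating one tensor factor at a time, we find for every non-zero $x \in V \otimes V$ elements $b,b' \in I$ with $x(b \otimes b') \neq 0$. Since $(V \otimes V)(b \otimes b') \subseteq U \otimes U$, the claim follows. As $U \otimes_{K} U \cong U$, we may identify $\Q(R \otimes_{K} R)$ with $R$.

For $K$-linear automorphisms $\beta$ and $\tau$ of $R$, we thus obtain an automorphism $\beta \otimes \tau$ of $R$. If it is inner, then so are $\beta$ and $\tau$. Indeed, $R \otimes_{K} R$ is simple, so by Lemma~\ref{lemma:inner} the implementing unit has the form $\sum_{i} a_{i} \otimes b_{i}$ with $a_{i} \neq 0$ and the $b_{i}$ linearly independent. Then $a_{1}x = \beta(x)a_{1}$ for all $x \in R$, and $\beta$ is inner by the same lemma. The argument for $\tau$ is symmetric.

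Let $\tau$ be aperiodic, as provided by Theorem~\ref{theorem:actions}\ref{actions.2}. Any $\beta$ has the same invariants as $\beta \otimes \id = (\beta \otimes \tau)(\id \otimes \tau^{-1})$. Hence every element of $\Out_{K}(R)$ is a product of two aperiodic elements. Since all aperiodic elements are conjugate, this settles the case of aperiodic $\alpha$.

Now let $\alpha$ have finite outer period $p \geq 2$. Take an outer $K$-linear action $\sigma$ of $\langle a,b \mid a^{p} = b^{p} = 1 \rangle$ on $R$. Both $\alpha \otimes \sigma_{a}$ and $\alpha \otimes \sigma_{b}$ have the same invariants as $\alpha$, and
\[
(\alpha \otimes \sigma_{a})(\alpha \otimes \sigma_{b})^{-1} = \id \otimes \sigma_{ab^{-1}}
\]
is aperiodic. So every aperiodic element is the product of a conjugate of $\alpha$ and a conjugate of $\alpha^{-1}$.
\end{proof}

\section{Unit groups}\label{section:units}

The passage from rings to groups uses the following theorem. Here $\EL_{n}(R)$ is the subgroup of $\GL_{n}(R)$ generated by the elementary transvections.

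\begin{thm}[Golubchik~\cite{Golubchik}]\label{theorem:golubchik}
Let $R$ and $S$ be rings, let $n \geq 4$, and let $\chi \colon \GL_{n}(R) \to \GL_{n}(S)$ be an isomorphism. There are central idempotents $e \in \M_{n}(R)$ and $f \in \M_{n}(S)$, a ring isomorphism $\psi_{1} \colon e\M_{n}(R) \to f\M_{n}(S)$ and a ring anti-isomorphism $\psi_{2} \colon (1-e)\M_{n}(R) \to (1-f)\M_{n}(S)$ such that $\chi(g) = \psi_{1}(eg) + \psi_{2}((1-e)g^{-1})$ for all $g \in \EL_{n}(R)$.
\end{thm}

\begin{lem}\label{lemma:induced}
Let $R$ and $S$ be purely infinite, regular, right self-injective rings. Every isomorphism $\GL(R) \to \GL(S)$ is the restriction of a unique ring isomorphism $R \to S$.
\end{lem}

\begin{proof}
Identify $R$ with $\M_{4}(R)$ and $S$ with $\M_{4}(S)$, using \cite[Theorem~10.16]{GoodearlBook}, and apply Theorem~\ref{theorem:golubchik}. The ring $(1-e)\M_{4}(R)$ is self-injective on both sides, hence directly finite \cite[Theorem~9.29]{GoodearlBook}. Pure infiniteness forces $e = 1$, and then $f = 1$.

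It remains to see that $\GL_{4}(R) = \EL_{4}(R)$. By \cite[Lemma~11.6]{Schneider}, applied to the idempotents $e_{11}$, $e_{22}+e_{33}$ and $e_{44}$, the group $\GL_{4}(R)$ is generated by the unit groups of the corners given by $g = 1-e_{44}$ and $g = 1-e_{11}$, extended by the identity on $1-g$. These two groups are isomorphic to $\GL(R)$, hence perfect \cite[Corollary~2.8]{MenalMoncasi}. The idempotents $g$ and $1-g$ generate isomorphic right ideals. By Whitehead's lemma, the commutators of the corresponding group are thus products of elements $1+gx(1-g)$ and $1+(1-g)xg$, all of which lie in $\EL_{4}(R)$. Uniqueness holds because $\M_{4}(R)$ is generated as a ring by its units.
\end{proof}

\begin{thm}\label{theorem:units}
Let $R$ and $S$ be separable, regular, right self-injective rings of Type~III. Then $\GL(R) \cong \GL(S)$ if and only if $\cent(R) \cong \cent(S)$. For every field $K$, there is an exact sequence
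\[
1 \longrightarrow \Out_{K}(\RR_{K}) \longrightarrow \Out(\GL(\RR_{K})) \longrightarrow \Aut(K) \longrightarrow 1
\]
whose left-hand term is a simple group.
\end{thm}

\begin{proof}
The equivalence follows from Theorem~\ref{theorem:classification} and Lemma~\ref{lemma:induced}. The lemma also identifies $\Aut(\GL(\RR_{K}))$ with $\Aut(\RR_{K})$, and inner automorphisms correspond to each other. Restriction to the center maps onto $\Aut(K)$ by Theorem~\ref{theorem:classification}. Simplicity of the kernel is Corollary~\ref{corollary:out}.
\end{proof}

\section{Beyond separability}\label{section:beyond}

Theorem~\ref{theorem:a} fails without separability, even among simple rings.

\begin{exmpl}
Let $K$ be a field, let $U$ be the tensor product of $\aleph_{1}$ copies of $\M_{2}(K)$, and put $R := \Q(U)$. As $U$ is central simple, $R$ is simple with center $K$. Write $U = \M_{2^{\infty}}(K) \otimes_{K} U'$. The argument in the proof of Corollary~\ref{corollary:out} shows that $\RR_{K} \otimes_{K} U'$ is a right quotient ring of $U$. So $R$ is directly infinite. A simple, directly infinite, regular, right self-injective ring is of Type~III \cite[Corollary~9.20]{GoodearlBook}.

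Suppose that a subspace of countable dimension, the union of finite-dimensional subspaces $V_{1} \subseteq V_{2} \subseteq \cdots$, meets every non-zero right ideal of $R$. For each $n$, choose a finite set $F_{n} \subseteq U$ with $V_{n}F_{n} \subseteq U$ which is annihilated by no non-zero element of $V_{n}$. All the sets $V_{n}F_{n}$ lie in the tensor product $U_{0}$ of countably many factors, so $U_{0}$ meets every non-zero right ideal of $R$. But $U_{0} \cap eR = 0$ for a rank-one idempotent $e$ in any other factor. Hence $R$ is not separable, and $R \not\cong \RR_{K}$.
\end{exmpl}

Nevertheless, the center of a simple ring of any size determines its maximal right quotient ring once enough free variables have been adjoined. For a $K$-algebra $A$, put $A\langle X \rangle := A \otimes_{K} K\langle X \rangle$.

\begin{prop}
Let $A$ be a simple ring with center $K$, and let $X$ be an infinite set with $|X| \geq \dim_{K} A$. Then $\Q(A\langle X \rangle) \cong \Q(K\langle X \rangle)$.
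\end{prop}

\begin{proof}
Fix a $K$-basis of $A$ containing $1$. Let $\mathcal{V}$ be the set of spans of its finite subsets containing $1$. Choose pairwise disjoint, countably infinite sets $X_{V} \subseteq X$ for $V \in \mathcal{V}$.

Let $V \in \mathcal{V}$ have basis $v_{1} = 1,v_{2},\ldots,v_{n}$. By the density theorem for the simple $A \otimes_{K} A^{\mathrm{op}}$-module $A$, there are $a_{ij},b_{j} \in A$, with $1 \leq j \leq r$, such that $\sum_{j} a_{ij}v_{l}b_{j} = \delta_{il}$. Put $y_{V} := \sum_{j} x_{j}b_{j}$ with distinct $x_{1},\ldots,x_{r} \in X_{V}$. The elements $v_{l}y_{V} = \sum_{j} x_{j}v_{l}b_{j}$ form a basis of a direct summand of the free right $A$-module on $X_{V}$. This summand has a complement which is the sum of a finitely generated stably free module and a free module of infinite rank, hence is free. So the free right $A$-module on $X$ has a basis $Y$, with $|Y| = |X|$, containing all the elements $v_{l}y_{V}$ for all $V \in \mathcal{V}$.

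The words in $Y$ form a basis of $A\langle X \rangle$ as a right $A$-module. In particular, $Y$ generates a free subalgebra $K\langle Y \rangle$. Let $p,q \in A\langle X \rangle$ with $p \neq 0$, and choose $V \in \mathcal{V}$ containing all their coefficients with respect to this basis. Then $y_{V} \in Y$, $py_{V} \neq 0$ and $qy_{V} \in K\langle Y \rangle$. Thus $A\langle X \rangle$ is a right quotient ring of $K\langle Y \rangle \cong K\langle X \rangle$.
\end{proof}

\end{document}
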